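\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage[utf8]{inputenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Pn}{\mathbb{P}(\mathbb{C}^{n+1})}
\newcommand{\Sp}{\mathbb{S}^n_+}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\mun}{\mu_{\rm norm}}
\newcommand{\smin}{s_{\min}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\vol}{\operatorname{vol}}

\title{Sparse polynomials and systems with optimal condition number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
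We show that the least condition number of a system of $n$ forms of degree $d$ in $n+1$ variables with $t$ monomials is of order $d^{n/2}\exp(\Theta(d/t^{2/n}))$, and we give a formula for systems attaining it. In one variable we find the exact constant in the exponent: the problem of Shub and Smale can be solved in degree $N$ with $(\pi/\sqrt8+o(1))\sqrt{N/\log N}$ monomials, and not with fewer. For the distance to the discriminant we find the exact constant for every $n$, in terms of the sphere covering density of $\R^n$.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{The Weyl norm and the condition number of systems}

Let $\CH_d$ be the space of complex forms of degree $d$ in $x=(x_0,\dots,x_n)$, and put
\[
M=\dim\CH_d=\binom{n+d}{n}.
\]
The Weyl norm on $\CH_d$ is the one for which the monomials $\sqrt{d!/\alpha!}\,x^\alpha$ are orthonormal. For a system $f=(f_1,\dots,f_n)\in\CH_d^n$ we set $\|f\|^2=\sum\|f_i\|^2$. Points of $\Pn$ are always represented by unit vectors. The norm is unitarily invariant, and
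\begin{equation}\label{eq:L2}
\|f\|^2=M\int|f|^2\,d\sigma,
\end{equation}
where $\sigma$ is the invariant probability measure on $\Pn$. Let $\smin$ denote the least singular value. The normalized condition number of Shub and Smale is
\[
\mun(f)=\max_{f(\zeta)=0}\frac{\|f\|}{\smin(J_f(\zeta))},\qquad J_f(x)=\frac1{\sqrt d}\,Df(x)|_{x^\perp}.
\]
A univariate polynomial of degree $N$ is identified with its homogenization, which is the case $n=1$, $d=N$.

The systems with $\mun(f)=\infty$ form the discriminant variety $\Sigma$. If $x=e_0$, the entries of $f(x)$ and $J_f(x)$ are coordinates of $f$ in an orthonormal basis. Unitary invariance and the Eckart--Young theorem therefore give
\begin{equation}\label{eq:dist}
\dist(f,\Sigma)=\min_x\tau(f,x),\qquad \tau(f,x)^2=|f(x)|^2+\smin(J_f(x))^2.
\end{equation}
In particular
\[
\nu(f):=\frac{\|f\|}{\dist(f,\Sigma)}\ge\mun(f).
\]

As an example take the system $f^0_i=x_i^d-x_0^d$, which uses $n+1$ monomials. Its zeros are all equivalent to $\zeta=(1,\dots,1)/\sqrt{n+1}$, and $\sum_i|\xi_i-\xi_0|^2\ge|\xi|^2$ for $\xi\perp\zeta$. Hence
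\begin{equation}\label{eq:classical}
\mun(f^0)^2\le 2(n+1)^d/d .
\end{equation}

\subsection{The problem of finding well--conditioned polynomials with few terms}

Shub and Smale \cite{SS} asked for an explicit polynomial of each degree $N$ with $\mun\le N$. Beltrán, Etayo, Marzo and Ortega-Cerdà \cite{BEMO} answered with a sequence satisfying $\mun\le C\sqrt N$, and showed that this order is the best possible. Etayo \cite{Et} made the constant in the lower bound explicit. Beltrán and Lizarte \cite{BL} obtained $\mun\le\min(N,\frac{19}2\sqrt{N+1})$ when $N$ is an even square, and they recall that the analogous question for systems was left open, see also \cite[Open Problems]{BC}. For fixed $n$ and large $d$, the existence of systems with $\nu(f)=O(d^{n/2})$ can be deduced from the quantitative transversality theory of Donaldson and Auroux \cite{Do,Au}, which proceeds by successive perturbations.

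The polynomials of \cite{BEMO,BL} are prescribed through their zeros. We prescribe the coefficients instead. This works in any number of variables, and it raises a finer question. The binomial $z^N-1$ has exponentially large condition number, so a well--conditioned polynomial needs more terms, and we ask how many.

\begin{problem}\label{problem}
Let $\mu_{n,d}(t)$ and $\nu_{n,d}(t)$ be the infima of $\mun(f)$ and $\nu(f)$ over the systems $f\in\CH_d^n$ in which at most $t$ different monomials appear. Estimate these numbers, and find explicit systems attaining the estimates.
\end{problem}

Here all perturbations of $f$ are allowed, in contrast with the sparse condition number of \cite{MR}. We know of no earlier work on Problem~\ref{problem}.

\subsection{Relation to coverings of the sphere}

The modulus of a monomial depends only on the point
\[
y(x)=(|x_0|,\dots,|x_n|)\in\Sp:=\{y\in[0,\infty)^{n+1}:|y|=1\},
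\]
and it decays like a Gaussian away from one point of $\Sp$. It turns out that the $t$ points attached to the monomials of a well--conditioned system cannot leave large holes. Let $\vartheta_n$ be the least density of a covering of $\R^n$ by equal balls, let $v_n$ be the volume of the unit ball, and put
\[
\gamma_n=\bigl(\vartheta_n\vol(\Sp)/v_n\bigr)^{2/n}.
\]
The least number of balls of radius $r$, centered in $\Sp$, that cover $\Sp$ is
\begin{equation}\label{eq:cover}
(1+o(1))\,\gamma_n^{n/2}r^{-n},\qquad r\to0.
\end{equation}
This is the standard asymptotic formula for covering numbers of Jordan measurable sets in a Riemannian manifold, see \cite{Gr}. Since $\vartheta_1=1$ and $\vartheta_2=2\pi/\sqrt{27}$ \cite{Ke}, we have $\gamma_1=\pi^2/16$ and $\gamma_2=\pi/\sqrt{27}$.

\subsection{Main results}

Our first theorem covers every degree and every number $t\ge n+1$ of monomials.

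\begin{theorem}\label{th:main}
For each $n\ge1$ there are $c,C>0$ such that, for all $d\ge1$ and $t\ge n+1$,
\[
c\sqrt M\exp\bigl(c\,d\,t^{-2/n}\bigr)\le\mu_{n,d}(t)\le C\sqrt M\exp\bigl(C\,d\,t^{-2/n}\bigr).
\]
\end{theorem}

Thus the optimal order of the condition number is $\sqrt M$, and the least number of monomials with which it can be reached is also of order $\sqrt M$. For $n=1$, the bound $C\sqrt N$ of \cite{BEMO} holds for polynomials with only $O(\sqrt N)$ terms.

We now write down the systems. For an integer $m\ge1$ let $\Delta_m$ be the set of $p\in[0,\infty)^{n+1}$ with $\sum p_j=m$. For $1\le k\le n$ put $T_k(p)=p_k+\dots+p_n$, and let $h_k(p)$ be the largest of the numbers $1,2,4,\dots$ with
\[
h_k(p)^2\le1+\min\bigl(p_{k-1},T_k(p)\bigr).
\]
The terms of the system are indexed by
\[
\CA_m=\{a\in\Delta_m\cap\Z^{n+1}:\ h_k(a)\text{ divides }T_k(a)\text{ for }1\le k\le n\}.
\]
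Given an integer $Q\ge2$, the \emph{color} $\chi(a)\in\{1,\dots,Q^{2n}\}$ is defined by letting the digits of $\chi(a)-1$ in base $Q$ be the residues modulo $Q$ of the $2n$ integers $\log_2h_k(a)$ and $T_k(a)/h_k(a)$. Put $\kappa=d/m$, and let $\alpha=\alpha(a)$ be the multi-index of length $d$ with $T_k(\alpha)=\lfloor\kappa T_k(a)\rfloor$ for all $k$. With sums and products over the $j$ such that $a_j>0$, set
\[
\psi(a)=\Bigl\lceil\sum_j a_j\log_2a_j\Bigr\rceil+Q^{-\chi(a)},\qquad
c_a=m^{d/2}\,2^{-\kappa\psi(a)/2}\prod_ja_j^{(\kappa a_j-\alpha_j)/2}.
\]
For $A\subseteq\CA_m$ we define the system $f^A$ by
\begin{equation}\label{eq:system}
f^A_i(x)=\sum_{a\in A}\chi(a)^{i-1}c_a\,x^{\alpha(a)},\qquad 1\le i\le n.
\end{equation}

\begin{theorem}\label{th:formula}
For each $n\ge1$ there are $Q,K,C$ such that, whenever $d\ge Km$, the system $f=f^{\CA_m}$ has at most $Cm^{n/2}$ monomials and
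\[
\mun(f)\le\nu(f)\le C\sqrt M\,e^{Cd/m}.
\]
In particular, $m=\lfloor d/K\rfloor$ gives a system whose condition number and number of monomials are both $O(\sqrt M)$.
\end{theorem}

The proof uses $c_a$ only up to a bounded factor. One may therefore round it to a power of two and, after rescaling, obtain integer coefficients.

Between the two extreme ranges of $t$ we can identify the constant in the exponent.

\begin{theorem}\label{th:sharp}
Fix $n\ge 1$ and let $t\to\infty$ with $t=o(d^{n/2})$. Then
\[
\nu_{n,d}(t)=\sqrt M\exp\bigl((\gamma_n+o(1))\,d\,t^{-2/n}\bigr).
\]
For $n=1$ the same formula holds for the condition number:
\[
\mu_{1,N}(t)=\sqrt N\exp\Bigl(\Bigl(\frac{\pi^2}{16}+o(1)\Bigr)\frac N{t^2}\Bigr).
\]
\end{theorem}

Since $\mu_{1,N}(t)$ is monotone in $t$, taking $t$ proportional to $\sqrt{N/\log N}$ gives the size of the sparsest solutions to the problem of Shub and Smale.

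\begin{corollary}
Fix $k>1/2$. The least number of monomials of a polynomial of degree $N$ with $\mun\le N^k$ is
\[
\Bigl(\frac\pi4+o(1)\Bigr)\sqrt{\frac{N}{(k-1/2)\log N}}.
\]
\end{corollary}

When the number of monomials is unrestricted, the lower bound holds with a constant independent of the dimension.

\begin{theorem}\label{th:dim}
There is an absolute constant $C$ such that, for all $n,d\ge1$ and $s=\min(n,d)$,
\[
\frac{\sqrt M}{2\sqrt e}\le\inf_{f\in\CH_d^n}\mun(f)\le(2s)^{Cs}\sqrt M .
\]
\end{theorem}

\begin{remark}
Two questions remain open. For $n\ge2$ we prove that $\gamma_n$ is an upper bound for the constant in the exponent of $\mu_{n,d}(t)$, but not that it is sharp. We also do not know whether the factor $(2s)^{Cs}$ can be replaced by an absolute constant. The constants in Theorem~\ref{th:formula} are very large, and we make no attempt to compete with the numerical constants of \cite{BL}.
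\end{remark}

\subsection{Approximation by dominant monomials}

In \cite{BEMO} the logarithmic potential of the sphere is approximated by a sum of point potentials. We approximate $|x|^d$ by a maximum of moduli of monomials. The error is measured by the relative entropy: for $q,p\in\Delta_m$,
\[
\CD(q,p)=\sum_jq_j\log\frac{q_j}{p_j}\in[0,\infty],
\]
where terms with $q_j=0$ vanish. We call $A\subseteq\Delta_m$ \emph{$\rho$--dense} if for each $p\in\Delta_m$ there is $a\in A$ with $\CD(a,p)\le\rho$.

\begin{theorem}\label{th:dense}
Given $n$ and $\rho\ge1$ there are $Q,K,C$ such that, if $A\subseteq\CA_m$ is $\rho$--dense and $\kappa=d/m\ge K$, then
\[
\nu(f^A)\le C\sqrt M\,e^{\kappa(\rho+2)/2}.
\]
\end{theorem}

The rounding in $\psi$ ensures that at most $n+1$ terms of \eqref{eq:system} are significant at any point, so that near a zero the system is essentially linear in $n+1$ monomials. This is the principle of Viro's patchworking, see \cite{St}. The uniform gap that we need is analogous to the protection of Delaunay triangulations in \cite{BDG}. The difficulty is to keep the gap independent of the degree, up to the boundary of $\Delta_m$.

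We write $X\lesssim Y$ if $X\le CY$ with $C$ depending only on $n$, unless another dependence is announced. We write $X\eqsim Y$ if $X\lesssim Y\lesssim X$.

\subsection{Proof of Theorems \ref{th:main} and \ref{th:formula}}

By Lemmas \ref{lem:dense} and \ref{lem:lattice} below, $\CA_m$ is $32n$--dense and has $O(m^{n/2})$ elements. So Theorem~\ref{th:formula} is a case of Theorem~\ref{th:dense}.

For the upper bound in Theorem~\ref{th:main} take $m=\min(\lfloor d/K\rfloor,\lfloor(t/C)^{2/n}\rfloor)$, with $K,C$ from Theorem~\ref{th:formula}. If $m\ge1$, then $d/m\lesssim1+dt^{-2/n}$ and that theorem applies. If $m=0$, then $d\lesssim1+dt^{-2/n}$ and \eqref{eq:classical} suffices. The lower bound is Proposition~\ref{prop:lower}. \qed

\section{Organization of the paper}

Section~\ref{sec:lower} contains the lower bounds of Theorems \ref{th:main} and \ref{th:dim}. Section~\ref{sec:set} shows that $\CA_m$ is dense and lies locally in a lattice of bounded shape. In Section~\ref{sec:comparison} we compare $f^A$ with its largest terms and prove Theorem~\ref{th:dense}. Theorem~\ref{th:sharp} is proved in Section~\ref{sec:sharp}, and the upper bound of Theorem~\ref{th:dim} in Section~\ref{sec:dim}. The elementary inequalities for $\CD$ used throughout are in the appendix.

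\section{Lower bound for the condition number}\label{sec:lower}

If $f\notin\Sigma$, then $f$ has exactly $D=d^n$ zeros. Put
\[
\Lambda(f)=\frac1{nD}\sum_{f(\zeta)=0}\log|\det J_f(\zeta)|^2 .
\]
Since $\smin^n\le|\det|$, we get from \eqref{eq:L2} that
\begin{equation}\label{eq:muLambda}
\mun(f)^2\ge M e^{-\Lambda(f)}\int|f|^2d\sigma .
\end{equation}
The next inequality replaces the estimate for the logarithmic energy used in \cite{BEMO}. The idea of triangularizing a Gram determinant by orders of vanishing comes from Witt Nyström's Chebyshev transform \cite{WN}; see \cite{Tr} for Okounkov bodies at several points.

\begin{proposition}\label{prop:det}
For every $f\in\CH_d^n\setminus\Sigma$,
\[
\frac n{n+1}\bigl(\Lambda(f)-1\bigr)\le\int\log(1+|f|^2)\,d\sigma .
\]
\end{proposition}

\begin{proof}
For each zero $\zeta$ fix $g_\zeta\in\CH_D$ that equals $1$ at $\zeta$ and vanishes at the other zeros. Let $k\to\infty$, with $f$ fixed, and put $N=kd+D$ and $M_N=\dim\CH_N$. For each multi-index $\beta=(\beta_1,\dots,\beta_n)$ with $l=|\beta|\le k$ define
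\[
s_{\zeta,\beta}(x)=\Bigl(\frac{k!}{\beta!\,(k-l)!}\Bigr)^{1/2}f(x)^\beta\,g_\zeta(x)\,\langle x,\zeta\rangle^{(k-l)d}\in\CH_N .
\]
There are $R=D\binom{k+n}n=(1+o(1))M_N$ such forms. We estimate their Gram determinant $G$ from both sides.

\emph{Lower estimate.} In unitary coordinates $(x_0,x')$ with $\zeta=e_0$, let $e_{\zeta,\beta}$ be the monomial $x_0^{N-l}(x')^\beta$ normalized to have norm one. Let $X$ be the square matrix with entries $\langle s_{\zeta,\beta},e_{\zeta',\beta'}\rangle$. Hadamard's inequality gives $|\det X|^2\le G$.

An entry of $X$ is a multiple of a Taylor coefficient of order $|\beta'|$ at $\zeta'$. It vanishes if $|\beta'|<|\beta|$, and also if $|\beta'|=|\beta|$ and $\zeta'\ne\zeta$. So $X$ is block triangular, with one diagonal block of size $m_l=\binom{l+n-1}{n-1}$ for each pair $(\zeta,l)$. That block is similar to the $l$-th symmetric power of $\sqrt d\,J_f(\zeta)$ multiplied by
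\[
\Bigl(\frac{k!\,(N-l)!}{(k-l)!\,N!}\Bigr)^{1/2}\ge\Bigl(\frac k{eN}\Bigr)^{l/2}.
\]
The $l$-th symmetric power of an $n\times n$ matrix $J$ has determinant $(\det J)^{lm_l/n}$. Moreover $D\sum_{l\le k}lm_l=Rkn/(n+1)$ and $kd/N\to1$. Hence
\begin{equation}\label{eq:Glow}
\log G\ge Rk\,\frac n{n+1}\bigl(\Lambda(f)-1+o(1)\bigr).
\end{equation}
In particular the $s_{\zeta,\beta}$ are linearly independent.

\emph{Upper estimate.} Let $w=(1+|f|^2)^{-k}$, and define an operator $0<T\le I$ on $\CH_N$ by $\langle Ts,s\rangle=M_N\int|s|^2w\,d\sigma$. Take an orthonormal basis of eigenvectors $\phi_i$. Each $M_N|\phi_i|^2d\sigma$ is a probability measure, and $\sum|\phi_i|^2=1$ on the unit sphere. Jensen's inequality then gives Berezin's inequality \cite{Be}:
\[
\log\det T\ge M_N\int\log w\,d\sigma .
\]
Let $T'$ be the compression of $T$ to the span of the $s_{\zeta,\beta}$. Since $T\le I$, Fischer's inequality gives $\det T'\ge\det T$. By the multinomial theorem $|s_{\zeta,\beta}|^2w\le C_f$, with $C_f$ independent of $k$. Using Hadamard's inequality again,
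\[
G\det T'\le\prod_{\zeta,\beta}\langle Ts_{\zeta,\beta},s_{\zeta,\beta}\rangle\le(C_fM_N)^R .
\]
Thus $\log G\le kM_N\int\log(1+|f|^2)\,d\sigma+o(Rk)$. Compare with \eqref{eq:Glow} and divide by $Rk$.
\end{proof}

Scale $f$ so that $\int|f|^2d\sigma=n$. The integral in Proposition~\ref{prop:det} is then at most $\log(n+1)$, and \eqref{eq:muLambda} yields
\[
\mun(f)^2\ge\frac{nM}{e\,(n+1)^{1+1/n}}\ge\frac M{4e}.
\]
This is the lower bound in Theorem~\ref{th:dim}. Sparse systems satisfy a stronger bound, because they are small on a large set. For $|\alpha|=d$ let $y_\alpha\in\Sp$ be the point with coordinates $\sqrt{(2\alpha_j+1)/(2d+n+1)}$.

\begin{lemma}[Decay away from the monomials]\label{lem:decay}
Let $Y\subseteq\Sp$ be a measurable set at distance at least $r$ from $y_\alpha$ for every monomial $x^\alpha$ of $f$, and let $\Omega=\{x:y(x)\in Y\}$. Then
\begin{equation}\label{eq:decay1}
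\int_\Omega|f|^2d\sigma\lesssim e^{-dr^2/2}\int|f|^2d\sigma .
\end{equation}
Moreover, given $\eps,\eps'\in(0,1)$ there are $r_0,C>0$, depending only on $n,\eps,\eps'$, such that if $r\le r_0$ and $\min_jy_j\ge\eps'$ on $Y$, then
\begin{equation}\label{eq:decay2}
\int_\Omega|f|^2d\sigma\le Ce^{-2(1-\eps)dr^2}\int|f|^2d\sigma .
\end{equation}
\end{lemma}

\begin{proof}
The set $\Omega$ is invariant under diagonal unitary matrices, so distinct monomials are orthogonal on it. It is thus enough to treat one monomial $x^\alpha$. Put $B=2d+n+1$. Under the probability measure proportional to $|x^\alpha|^2d\sigma$, the point $y(x)$ has a density on $\Sp$ proportional to $\prod y_j^{2\alpha_j+1}$, and hence to $\exp(-\frac B2\CD(y_\alpha^2,y^2))$. Here squares are taken coordinatewise.

All coordinates of $y_\alpha$ are at least $B^{-1/2}$. So the ball of radius $\frac12B^{-1/2}$ about $y_\alpha$ lies in $\Sp$, and on it $\CD(y_\alpha^2,y^2)\le9|y-y_\alpha|^2$ by \eqref{eq:A1}. The density is therefore
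\[
\lesssim B^{n/2}\exp\bigl(-\tfrac B2\CD(y_\alpha^2,y^2)\bigr).
\]
By \eqref{eq:A1} we have $\CD(y_\alpha^2,y^2)\ge|y-y_\alpha|^2$. The integral of the density over $Y$ is then $\lesssim e^{-Br^2/4}$, which gives \eqref{eq:decay1}.

For \eqref{eq:decay2}, use \eqref{eq:A2} to choose $r_0$ so that $\CD(y_\alpha^2,y^2)\ge(2-\eps)|y-y_\alpha|^2$ when $y\in Y$ and $|y-y_\alpha|\le2r_0$. These points contribute at most $Ce^{-(1-\eps)Br^2}$. The others contribute $\lesssim e^{-2dr_0^2}$ by the first part.
\end{proof}

\begin{proposition}\label{prop:lower}
If $f$ has at most $t$ monomials, then $\mun(f)\ge c\sqrt M\exp(c\,dt^{-2/n})$, where $c>0$ depends only on $n$.
\end{proposition}

\begin{proof}
Assume $f\notin\Sigma$. Let $Y$ be the complement in $\Sp$ of the balls of radius $r$ about the points $y_\alpha$ of the monomials of $f$, and let $\Omega$ be as above. The image of $\sigma$ under $y$ has bounded density, so we can choose $r\eqsim t^{-1/n}$ with $\sigma(\Omega^c)\le1/4$. Put $b=dr^2/2$ and scale $f$ so that $\int|f|^2d\sigma=e^b$. By \eqref{eq:decay1},
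\[
\int\log(1+|f|^2)\,d\sigma\le\int_\Omega|f|^2d\sigma+\int_{\Omega^c}\bigl(b+e^{-b}|f|^2\bigr)d\sigma\le\frac b4+O(1).
\]
Proposition~\ref{prop:det} gives $\Lambda(f)\le b/2+O(1)$. Then \eqref{eq:muLambda} gives $\mun(f)^2\gtrsim Me^{b/2}$.
\end{proof}

\section{Geometric properties of the set $\CA_m$}\label{sec:set}

\begin{lemma}\label{lem:dense}
The set $\CA_m$ is $32n$--dense.
\end{lemma}

\begin{proof}
First let $n=1$ and put $q=\min(p_0,p_1)$. If $q\le16$, take for $a$ the endpoint of $\Delta_m$ nearest to $p$. It belongs to $\CA_m$, and $\CD(a,p)=-m\log(1-q/m)\le2q\le32$.

If $q>16$, let $g$ be the power of two in $[2\sqrt q,4\sqrt q)$, let $T$ be a multiple of $g$ nearest to $p_1$, and put $a=(m-T,T)$. Then $|T-p_1|<2\sqrt q<q/2$. So $a\in\Delta_m$ and $h_1(a)^2\le1+3q/2\le g^2$. Thus $h_1(a)$ divides $g$, and hence $T$. By \eqref{eq:A1}, $\CD(a,p)\le8$.

For $n>1$, apply this to $(p_0,P)$ with $P=T_1(p)$, obtaining a point $(m-T,T)$. If $T=0$, take $a=(m,0,\dots,0)$. Otherwise $P>0$. Apply the induction hypothesis, with $T$ in place of $m$, to $p'=\frac TP(p_1,\dots,p_n)$, obtaining a point $a'$. Then $a=(m-T,a')$ belongs to $\CA_m$, and
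\[
\CD(a,p)=\CD\bigl((m-T,T),(p_0,P)\bigr)+\CD(a',p')\le32n.\qedhere
\]
\end{proof}

Put $\delta(a,p)=|\sqrt a-\sqrt p|$, with coordinatewise square roots, so that $\delta^2\le\CD$ by \eqref{eq:A1}. Let
\[
\CA_m(p,R)=\{a\in\CA_m:\delta(a,p)\le R\}.
\]
On $V=\{b\in\R^{n+1}:\sum b_j=0\}$ consider the norm given by $|b|_p^2=\sum b_j^2/(1+p_j)$. Factoring $a_j-p_j$ as a difference of squares shows that
\begin{equation}\label{eq:norm}
|a-p|_p\le\delta(a,p)\bigl(2+\delta(a,p)\bigr).
\end{equation}
The number $\sqrt{1+\min(p_{k-1},T_k(p))}$ lies in $[h_k(p),2h_k(p))$, and it is a $1$--Lipschitz function of $\sqrt p$. Therefore
\begin{equation}\label{eq:h}
\frac1{4R}\le\frac{h_k(a)}{h_k(p)}\le4R\qquad\text{for }a\in\CA_m(p,R),\ R\ge1.
\end{equation}

\begin{lemma}[Local lattice structure]\label{lem:lattice}
For each $p\in\Delta_m$ there is a linear isomorphism $L_p:V\to\R^n$, with $|L_pb|\eqsim|b|_p$, that has the following property. If $R\ge1$ and $G$ is the least power of two with $G\ge4R$, then
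\[
GL_p(a-a')\in\Z^n,\qquad|GL_p(a-a')|\lesssim R^3\qquad\text{for }a,a'\in\CA_m(p,R).
\]
In particular $\#\CA_m(p,R)\lesssim R^{3n}$ and $\#\CA_m\lesssim m^{n/2}$.
\end{lemma}

\begin{proof}
The functions $T_1,\dots,T_n$ are linear coordinates on $V$. Consider the lattice
\[
\Gamma=\{b\in V:T_k(b)\in h_k(p)\Z\text{ for all }k\}.
\]
Let $b\in V\setminus\{0\}$, and let $k$ be the first index with $T_k(b)\ne0$. Then $T_k(b)=-b_{k-1}=b_k+\dots+b_n$. So $T_k(b)^2$ is at most $(1+p_{k-1})|b|_p^2$, and also at most $(n+T_k(p))|b|_p^2$. This gives
\begin{equation}\label{eq:first}
|T_k(b)|\le2\sqrt n\,h_k(p)\,|b|_p .
\end{equation}
Hence the nonzero vectors of $\Gamma$ have norm $\gtrsim1$.

For each $k$ choose $j\ge k$ with $p_j\ge T_k(p)/n$, and put $b^{(k)}=h_k(p)(e_j-e_{k-1})$. Then $|b^{(k)}|_p^2\le n+1$. Moreover $T_l(b^{(k)})=0$ for $l<k$ and $T_k(b^{(k)})=h_k(p)$. So the covolume of $\Gamma$ for the norm $|\cdot|_p$ equals the volume spanned by the $b^{(k)}$, which is $\lesssim1$.

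By Hermite--Minkowski reduction, $\Gamma$ has a basis for which the product of the norms is $\lesssim$ the covolume. These norms and the covolume are therefore all $\eqsim1$. Let $L_p$ give the coordinates in this basis; then $|L_pb|\eqsim|b|_p$.

The $h_k$ are powers of two, so \eqref{eq:h} shows that $h_k(p)$ divides $Gh_k(a)$, and hence $GT_k(a)$. Thus $G(a-a')\in\Gamma$, and its norm is bounded by means of \eqref{eq:norm}. The first counting estimate follows. The second is obtained by covering $\sqrt m\,\Sp$ with $O(m^{n/2})$ unit balls.
\end{proof}

\begin{lemma}\label{lem:colors}
Let $R\ge1$. If $Q$ is large enough in terms of $n$ and $R$, then for every $p\in\Delta_m$ the points of $\CA_m(p,R)$ have different colors.
\end{lemma}

\begin{proof}
Suppose that $a\ne a'$ in this set have the same color. If $Q>2\log_2(4R)$, then \eqref{eq:h} forces $h_k(a)=h_k(a')$ for all $k$. For the first $k$ with $T_k(a)\ne T_k(a')$ we get
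\[
|T_k(a-a')|\ge Qh_k(a)\ge Qh_k(p)/(4R).
\]
By \eqref{eq:first} and \eqref{eq:norm} this implies $Q\lesssim R^3$.
\end{proof}

\section{Comparison of the system with its dominant terms}\label{sec:comparison}

In this section $A\subseteq\CA_m$ is $\rho$--dense, $f=f^A$, and constants may depend on $n$ and $\rho$. For $p\in\Delta_m$ put
\begin{equation}\label{eq:E}
E_a(p)=\psi(a)\log2-\sum_ja_j\log p_j,\qquad E(p)=\min_{a\in A}E_a(p).
\end{equation}
The definition of $\psi$ gives $\CD(a,p)\le E_a(p)\le\CD(a,p)+2$. Hence $0\le E(p)\le\rho+2$.

\begin{lemma}[The dominant terms form a simplex]\label{lem:simplex}
There are $Q$ and $\eta\in(0,1)$, depending only on $n$ and $\rho$, such that for every $p\in\Delta_m$ the points of
\[
S(p)=\{a\in A:E_a(p)\le E(p)+\eta\}
\]
are affinely independent and have different colors.
\end{lemma}

\begin{proof}
For $\eta<1$ we have $S(p)\subseteq\CA_m(p,R)$ with $R=\sqrt{\rho+3}$, so Lemma~\ref{lem:colors} takes care of the colors. By Lemma~\ref{lem:lattice}, $S(p)$ is affinely equivalent to a subset of a fixed finite subset of $\Z^n$. If it is affinely dependent, there are therefore integers $\lambda_a$, $a\in S(p)$, not all zero, with
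\[
\sum\lambda_a=0,\qquad\sum\lambda_aa=0,\qquad\sum|\lambda_a|\le B,
\]
where $B$ depends only on $n$ and $\rho$. By \eqref{eq:E},
\[
\Bigl|\sum\lambda_a\psi(a)\Bigr|\log2=\Bigl|\sum\lambda_a\bigl(E_a(p)-E(p)\bigr)\Bigr|\le B\eta .
\]
On the other hand $\sum\lambda_a\psi(a)$ is congruent modulo $1$ to $\sum\lambda_aQ^{-\chi(a)}$. Take $Q\ge4B$. As the colors are different, the nonzero term of least color dominates the last sum, whose modulus thus lies between $\frac34Q^{-Q^{2n}}$ and $\frac14$. This is a contradiction for $\eta=Q^{-Q^{2n}-1}$.
\end{proof}

Fix these $Q$ and $\eta$. Given a unit vector $x$, let $p_j=m|x_j|^2$ and write
\[
u_a=c_ax^{\alpha(a)},\qquad U=e^{-\kappa E(p)/2},\qquad S=S(p),\qquad\delta_a=\delta(a,p).
\]

\begin{lemma}[Size of the terms]\label{lem:size}
If $\kappa\ge2$, then $\max_{a\in S}|u_a|\gtrsim U$ and
\[
\sum_{a\in A}(1+\delta_a)^2|u_a|\lesssim U,\qquad
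\sum_{a\in A\setminus S}(1+\delta_a)^2|u_a|\lesssim e^{-\kappa\eta/2}\,U .
\]
\end{lemma}

\begin{proof}
We have $|\alpha_j-\kappa a_j|<1$, and $\alpha_j=0$ exactly when $a_j=0$. So $u_a=0$ if $E_a(p)=\infty$. Otherwise the definition of $c_a$ gives
\[
-\log|u_a|^2=\kappa E_a(p)+\sum_{a_j>0}(\alpha_j-\kappa a_j)\log\frac{a_j}{p_j}.
\]
By \eqref{eq:A3} the last sum has modulus at most $n+1+E_a(p)$. Choosing $a$ with $E_a(p)=E(p)$ proves the first claim. For any $a$, since $E_a(p)\ge\delta_a^2$ and $E(p)\lesssim1$, we obtain
\[
|u_a|\lesssim e^{-(\kappa-1)E_a(p)/2}\lesssim U\,e^{-(\kappa-2)(E_a(p)-E(p))/2}\,e^{-\delta_a^2/2}.
\]
Finally $\sum_a(1+\delta_a)^2e^{-\delta_a^2/2}\lesssim1$ by Lemma~\ref{lem:lattice}.
\end{proof}

\subsection{Proof of Theorem \ref{th:dense}}

Write $f(x)=\sum_{a\in A}u_av_a$, where $v_a=(1,\chi(a),\dots,\chi(a)^{n-1})$. Since $U\le1$, Lemma~\ref{lem:size} and \eqref{eq:L2} give $\|f\|\lesssim\sqrt M$. Also $U\ge e^{-\kappa(\rho+2)/2}$. By \eqref{eq:dist} it suffices to find $\eps>0$ and $K$ such that, for $\kappa\ge K$,
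\begin{equation}\label{eq:goal}
|f(x)|\le\eps U\quad\Longrightarrow\quad\smin(J_f(x))\gtrsim U.
\end{equation}
The implied constants below do not depend on $\eps$ or $K$. Assume $|f(x)|\le\eps U$. If $K$ is large in terms of $\eps$, Lemma~\ref{lem:size} gives
\begin{equation}\label{eq:small}
\Bigl|\sum_{a\in S}u_av_a\Bigr|\le2\eps U .
\end{equation}

\subsubsection{There are exactly $n+1$ dominant terms}
The $v_a$, $a\in S$, are distinct Vandermonde vectors taken from a fixed finite set. Hence
\begin{equation}\label{eq:vander}
\Bigl|\sum_{a\in S'}z_av_a\Bigr|\gtrsim\max_{a\in S'}|z_a|\qquad\text{for }S'\subseteq S,\ \#S'\le n,\ z_a\in\C.
\end{equation}
Recall that $\max_S|u_a|\gtrsim U$. For small $\eps$, \eqref{eq:small} and \eqref{eq:vander} exclude $\#S\le n$. So $S$ is an affine basis of the hyperplane containing $\Delta_m$, by Lemma~\ref{lem:simplex}. For $b\in S$, applying \eqref{eq:vander} to $S\setminus\{b\}$ gives $U\lesssim|u_b|+\eps U$. Thus, for small $\eps$,
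\begin{equation}\label{eq:all}
|u_b|\gtrsim U\qquad\text{for all }b\in S.
\end{equation}
As $S$ is an affine basis, for each $j$ there is $a\in S$ with $a_j\ge1$. Then \eqref{eq:A3} gives $\log(1/p_j)\le1+\CD(a,p)\le\rho+4$. So $p_j\gtrsim1$ for all $j$.

\subsubsection{The derivative}
Let $\xi\perp x$ be a unit vector. Put $w_j=\xi_j/(\sqrt m\,x_j)$ and $\ell(b)=\sum b_jw_j$. Then
\[
\ell(p)=0,\qquad\sum p_j|w_j|^2=1,\qquad|w_j|\lesssim1,\qquad|\ell(b)|\lesssim|b|_p .
\]
The vector $(p_j\overline{w_j})_j$ is sent to $1$ by $\ell$, and its real and imaginary parts lie in the unit ball of $(V,|\cdot|_p)$. So $\ell$ has norm at least $1/2$ on $V$. Fix $a^*\in S$. By Lemma~\ref{lem:lattice}, the vectors $L_p(a-a^*)$, $a\in S\setminus\{a^*\}$, form one of finitely many bases of $\R^n$. Consequently
\begin{equation}\label{eq:thick}
\max_{a\in S}|\ell(a-a^*)|\gtrsim1 .
\end{equation}

The derivative of $u_a$ in the direction $\xi$ is
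\[
\sqrt m\,u_a\,\ell(\alpha(a))=\sqrt m\,u_a\bigl(\kappa\,\ell(a-p)+O(1)\bigr),
\]
and $|\ell(a-p)|\lesssim(1+\delta_a)^2$ by \eqref{eq:norm}. Lemma~\ref{lem:size} now yields
\[
\frac{Df(x)\xi}{\kappa\sqrt m}=\sum_{a\in S\setminus\{a^*\}}\ell(a-a^*)u_av_a+\ell(a^*-p)\sum_{a\in S}u_av_a+O\bigl((\kappa^{-1}+e^{-\kappa\eta/2})U\bigr).
\]
The first term on the right has norm $\gtrsim U$ by \eqref{eq:vander}, \eqref{eq:all} and \eqref{eq:thick}. The second is $O(\eps U)$ by \eqref{eq:small}. Choosing $\eps$ small and then $K$ large, we obtain $|Df(x)\xi|\gtrsim\kappa\sqrt m\,U\ge\sqrt d\,U$. This proves \eqref{eq:goal}. \qed

\section{The proof of Theorem \ref{th:sharp}}\label{sec:sharp}

\subsection{From coverings to systems}

Fix a large number $R$ and put
\[
m=\bigl\lfloor(1-1/R)R^2t^{2/n}/\gamma_n\bigr\rfloor .
\]
The hypotheses on $t$ imply $m\to\infty$ and $\kappa=d/m\to\infty$. By \eqref{eq:cover}, the set $\sqrt m\,\Sp$ can be covered by $(1+o(1))(1-1/R)^{n/2}t$ balls of radius $R$. For each center, Lemma~\ref{lem:dense} provides $a\in\CA_m$ with $\sqrt a$ within distance $\sqrt{32n}$ of it. Let $A$ consist of these points together with all $a\in\CA_m$ such that $\min_ja_j\le4\sqrt m$. By Lemma~\ref{lem:lattice} there are $O(m^{n/2-1/4})=o(t)$ points of the second kind. So $\#A\le t$ for large $t$.

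We claim that $A$ is $\rho$--dense for $\rho=2(R+\sqrt{32n})^2+1$ and large $m$. If $\min_jp_j\le\sqrt m$, the point given by Lemma~\ref{lem:dense} is of the second kind. Otherwise take $a\in A$ with $\delta(a,p)\le R+\sqrt{32n}$. All the ratios $a_j/p_j$ tend to $1$, uniformly in $p$, and \eqref{eq:A2} gives $\CD(a,p)\le\rho$.

Theorem~\ref{th:dense} now gives
\[
\log\frac{\nu(f^A)}{\sqrt M}\le\frac{d(\rho+2)}{2m}+O_R(1)=\bigl(\gamma_n+O(1/R)+o(1)\bigr)\,d\,t^{-2/n}.
\]
As $R$ is arbitrary and $\mun\le\nu$, both upper bounds follow. Note that $f^A$ contains all the pure powers $x_j^d$, so for $n=1$ it is a polynomial of degree exactly $d$.

\subsection{From systems to coverings}

We first show that a system far from $\Sigma$ is rarely small.

\begin{lemma}\label{lem:rare}
For $f\notin\Sigma$ and $s>0$,
\[
\sigma\{|f|\le s\|f\|/\nu(f)\}\le(8s^2)^n.
\]
If $n=1$, then also $\sigma\{|f|\le s\|f\|/\mun(f)\}\lesssim s$.
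\end{lemma}

\begin{proof}
For the first claim we may assume $\dist(f,\Sigma)=1$ and $s^2\le1/2$. Let $W(x)=(\sqrt{d!/\alpha!}\,x^\alpha)_\alpha$ and $F=(f,sW)$. The components of $F$ are forms of degree $d$ with no common zero. So the pull-back by $F$ of the Fubini--Study metric has total volume $d^n\vol(\Pn)$. For a unit vector $\xi\perp x$ we have $|W(x)|=1$ and $DW(x)\xi\perp W(x)$. The squared length of $\xi$ in the pull-back metric is therefore
\[
\frac{|F|^2|DF\xi|^2-|\langle Df\xi,f\rangle|^2}{|F|^4}\ge\frac{s^2|Df\xi|^2}{(|f|^2+s^2)^2}.
\]
Where $|f|\le s$, \eqref{eq:dist} gives $|Df\xi|^2\ge d/2$, and the right side is at least $d/(8s^2)$. Comparing volumes proves the claim.

Now let $n=1$. For each zero $\zeta$ choose a unit vector $\zeta'\perp\zeta$. Lagrange interpolation gives, for $g\in\CH_{d-1}$,
\[
\frac{g(x)}{f(x)}=\sum_\zeta\frac{g(\zeta)}{(Df(\zeta)\zeta')\,\langle x,\zeta'\rangle}.
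\]
Taking $g=\langle\cdot,x\rangle^{d-1}$ we get
\[
\frac1{|f(x)|}\le\frac{\mun(f)}{\sqrt d\,\|f\|}\sum_\zeta\frac{|\langle x,\zeta\rangle|^{d-1}}{|\langle x,\zeta'\rangle|}.
\]
Each of the $d$ terms has integral $\int_0^1u^{(d-1)/2}(1-u)^{-1/2}du\lesssim d^{-1/2}$. Hence $\int|f|^{-1}d\sigma\lesssim\mun(f)/\|f\|$, and Markov's inequality finishes the proof.
\end{proof}

Let $f\notin\Sigma$ have at most $t$ monomials $x^\alpha$. Fix $\eps\in(0,1/4)$ and put $r_t=\sqrt{\gamma_n}\,t^{-1/n}$. Constants may now depend on $n$ and $\eps$, and $t$ is large.

Let $X$ be the set of points of $\Sp$ at distance more than $(1-\eps)r_t$ from all the $y_\alpha$. By \eqref{eq:cover}, at least $(1+\eps/2)t$ balls of radius $(1-\eps)r_t$ are needed to cover $\Sp$. So $X$ contains at least $\eps t/2$ points at mutual distances at least $(1-\eps)r_t$. The balls of radius $\eps r_t$ about these points are disjoint, and their union meets $\Sp$ in a set of volume $\gtrsim1$.

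Remove from this set the strip $\min_jy_j<\eps'$, where $\eps'=\eps'(n,\eps)$ is so small that at least half of the volume remains. The remaining set $Y$ is at distance at least $r=(1-2\eps)r_t$ from all the $y_\alpha$, and $\Omega=\{x:y(x)\in Y\}$ satisfies $\sigma(\Omega)\gtrsim1$. By Lemma~\ref{lem:rare}, $|f|\gtrsim\|f\|/\nu(f)$ on at least half of $\Omega$. Together with \eqref{eq:decay2} and \eqref{eq:L2} this gives
\[
\frac{\|f\|^2}{\nu(f)^2}\lesssim\int_\Omega|f|^2d\sigma\lesssim e^{-2(1-\eps)dr^2}\,\frac{\|f\|^2}M .
\]
Thus
\[
\nu(f)\gtrsim\sqrt M\exp\bigl((1-2\eps)^3\gamma_n\,d\,t^{-2/n}\bigr).
\]
For $n=1$ the second part of Lemma~\ref{lem:rare} lets us replace $\nu$ by $\mun$. Since $dt^{-2/n}\to\infty$ and $\eps$ is arbitrary, Theorem~\ref{th:sharp} is proved. \qed

\section{The upper bound in Theorem \ref{th:dim}}\label{sec:dim}

If $d\le n$, then \eqref{eq:classical} gives $\mun(f^0)^2\le2\,d!\,M$, which is enough. It remains to find, for $d\ge2$, a system with $\nu(f)\le(2n)^{Cn}\sqrt M$. As in \cite{Do} we add peak functions centered on a net, but we choose their coefficients by the local lemma \cite{EL}. That lemma says that finitely many events of probability at most $P$, each independent of all but at most $N$ of the events, can be avoided simultaneously if $4PN\le1$. In this section $C$ denotes absolute constants.

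\subsection{A random system}
Use the distance $\sqrt{d\,(1-|\langle x,x'\rangle|^2)}$ on $\Pn$. A ball of radius $r\le\sqrt d$ has measure $(r^2/d)^n$. Let $\mathcal P$ be a maximal $1$--separated set. Any ball of radius $r$ contains at most $(2r+1)^{2n}$ of its points. For $p\in\mathcal P$, in unitary coordinates $(x_0,x')$ with $p=e_0$, put
\[
g_p(x)=x_0^d\,w_p+\sqrt d\,x_0^{d-1}W_px' .
\]
The pairs $(w_p,W_p)$ are independent and uniformly distributed in the unit ball of $\C^n\times\C^{n\times n}=\C^L$. At distance $r$ from $p$ we have $|g_p|\le(1+r)e^{-r^2/4}$. Hence there is $B$, with $1\le B\le(2n)^{Cn}$, such that for all $x$ and all $r\ge0$
\begin{equation}\label{eq:tail}
\sum_{p:\ \dist(p,x)\ge r}|g_p(x)|\le Be^{-r^2/8}.
\end{equation}
In particular $f=\sum_pg_p$ satisfies $\|f\|\le B\sqrt M$.

Let $b$ be a large absolute constant, and put $R=bn$ and $\eps=(2n)^{-bn}$. Let $f^{(p)}$ be the sum of the $g_q$ with $\dist(q,p)\le R$. Call $p$ \emph{bad} if $\tau(f^{(p)},x)\le2\eps$ for some $x$ with $\dist(x,p)\le1$. At any $x$ within distance $1$ of $p$, \eqref{eq:tail} and Cauchy's estimate give
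\[
|\tau(f,x)-\tau(f^{(p)},x)|\le CBe^{-(R-2)^2/8}\le\eps .
\]
So if no point is bad, then $\nu(f)\le B\sqrt M/\eps$, which is the required bound.

\subsection{The probability of a bad point}
Fix all the $g_q$ with $q\ne p$, and let $F(z)=f^{(p)}(1,z/\sqrt d)$ in the coordinates at $p$. Suppose that $p$ is bad. Then there are $x$ within distance $1$ of $p$ and a unit vector $\xi\perp x$ with $|f^{(p)}(x)|\le2\eps$ and $|Df^{(p)}(x)\xi|\le2\eps\sqrt d$. The vector $\xi-(\xi_0/x_0)x$ has norm at least $1$ and vanishing $x_0$--component, and $|\xi_0/x_0|\le\sqrt{2/d}$. By Euler's identity we get
\[
|F(z)|+\smin(DF(z))\le C\eps\qquad\text{for some }|z|\le\sqrt2.
\]
Since $|F|\le e^8B$ for $|z|\le4$, the same holds for the Taylor polynomial of $F$ of degree $k=\lceil\log_2(B/\eps)\rceil\le Cbn^2$. This polynomial is $w_p+W_pz+G(z)$ with $G$ fixed. Therefore $(w_p,W_p)$ is within distance $\eps'=C\eps$ of the projection to $\C^L$ of
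\[
\{(z,w,W):w+Wz+G(z)=0,\ \det(W+DG(z))=0\}.
\]
This variety has dimension $L-1$ and, by Bézout's inequality, degree at most $nk^{n+1}$. Its projection thus lies in a hypersurface $Z$ of degree at most $nk^{n+1}$.

The $(2L-2)$--volume of $Z$ in a ball of radius $r$ is at most $\deg(Z)\,v_{2L-2}r^{2L-2}$. It is at least $v_{2L-2}r^{2L-2}$ if the center lies on $Z$ (Lelong's inequality). So a ball of radius $(L+1)\eps'$ centered within $\eps'$ of $Z$ meets $Z$ in volume at least $v_{2L-2}(L\eps')^{2L-2}$. Integrate this over the centers in the unit ball and use Fubini's theorem. Since $\eps'\le L^{-2}$, the probability that $p$ is bad is at most
\[
P=C\deg(Z)\,L^2\eps^2\le Cn^5k^{n+1}\eps^2 .
\]
This event is independent of those attached to the points at distance more than $2R$ from $p$. Finally,
\[
4P(4R+1)^{2n}\le(Cbn)^{Cn}(2n)^{-2bn}\le1
\]
if $b$ is large enough, and the local lemma gives a choice with no bad point. \qed

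\appendix
\section{Elementary bounds for the relative entropy}

If $q$ and $p$ have the same sum, then $\CD(q,p)=\sum_j\varphi(q_j,p_j)$, where $\varphi(q,p)=q\log(q/p)-q+p$.

\begin{lemma}
For $q\ge0$ and $p>0$,
\begin{gather}
(\sqrt q-\sqrt p)^2\le\varphi(q,p)\le(q-p)^2/p,\label{eq:A1}\\
\varphi(q,p)=(2+o(1))(\sqrt q-\sqrt p)^2\quad\text{as }q/p\to1,\label{eq:A2}\\
|\log(q/p)|\le1+\varphi(q,p)\quad\text{if }q\ge1.\label{eq:A3}
\end{gather}
The first inequality in \eqref{eq:A1} also holds for $p=0$.
\end{lemma}

\begin{proof}
The cases $q=0$ and $p=0$ are immediate. Put $u=q/p$. Then \eqref{eq:A1} follows from $2(1-u^{-1/2})\le\log u\le u-1$, and \eqref{eq:A2} is Taylor's formula at $u=1$. If $q\ge1$, then $1+\varphi\ge1+\varphi/q=\log u+1/u$. This is at least $|\log u|$, because $1/u\ge2\log(1/u)$.
\end{proof}

\end{document}
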